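\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbf G_m}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Spec}{\operatorname{Spec}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Vector bundles on affine varieties \\ that are acyclic away from $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the generalized Serre question, localized at the prime $5$, has a negative answer in low dimensions. We construct a smooth complex affine fivefold that is $\Z[1/2]$-acyclic and carries a topologically trivial vector bundle whose reduced class in $K_0$ has order $5$. Allowing quotient singularities of order $2$, we obtain a simply connected example of dimension $4$, and we prove that this dimension is optimal. Both examples come from one pencil of quintic threefolds. An anisotropic norm form at infinity detects the bundle, while a dihedral symmetry removes the cohomology.
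\end{abstract}

\tableofcontents

\section{Introduction}
The \emph{generalized Serre question} asks whether all algebraic vector bundles on a topologically contractible smooth complex affine variety are trivial \cite[Question 6]{AO}. On a smooth affine threefold, vector bundles of a given rank are classified by their Chern classes. This is due to Mohan Kumar and Murthy in rank $3$ \cite{KM} and to Asok and Fasel in rank $2$ \cite{AF}. In dimension $3$ the question therefore concerns Chow groups, and it can be studied one prime at a time.

Call a complex variety \emph{$R$-acyclic} if its space of complex points has vanishing reduced homology with coefficients in $R$. The part of the question that concerns $p$-torsion is the following: \emph{can a $\Z/p$-acyclic smooth affine variety carry a vector bundle whose reduced class in $K_0$ has order $p$?} Taking invariants under a group of order prime to $p$ is exact at $p$, so it is natural to allow quotients by such groups as well. In that generality we determine exactly the dimension in which the answer changes.

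\begin{thmintro}[See Theorems \ref{thm:fourfold} and \ref{thm:bundles}]\label{intro:four}
There is a smooth complex affine fourfold $Z$ with an involution $\sigma$ such that $Y=Z/\sigma$ has the following properties.
\begin{itemize}
\item[i)] The variety $Y$ is simply connected and $\Z[1/2]$-acyclic. Its singularities are locally of the form $\C\times\C^3/\{\pm1\}$.
\item[ii)] There is a topologically trivial rank $3$ vector bundle on $Y$ whose reduced class in $K_0(Z)^\sigma$ has order $5$. In particular, this bundle is not stably trivial.
\end{itemize}
\end{thmintro}

The example is explicit. It is the hypersurface
\begin{equation}\label{eqn:Z}
Z:\qquad \prod_{t^5=T}\bigl(y_{-2}t^{-2}+y_{-1}t^{-1}+y_1t+y_2t^2\bigr)=y_{-1}+y_1
\end{equation}
in $\A^4\times\gm$, and $\sigma$ inverts $T$ and exchanges $y_j$ with $y_{-j}$. The singularities can be removed at the cost of one dimension.

\begin{thmintro}[See Theorems \ref{thm:fivefold} and \ref{thm:bundles}]\label{intro:five}
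There is a smooth complex affine fivefold $X$ that is $\Z[1/2]$-acyclic, and a topologically trivial rank $3$ vector bundle $\E$ on $X$, such that both $[\E]-3\in K_0(X)$ and $c_3(\E)\in CH^3(X)$ have order $5$.
\end{thmintro}

The next statement, which follows quickly from known theorems on torsion cycles, shows that the dimension in Theorem \ref{intro:four} cannot be lowered.

\begin{thmintro}[See Theorem \ref{thm:threefold}]\label{intro:three}
Suppose a finite group $G$ of order prime to $p$ acts on a smooth complex affine variety $V$ of dimension $\leq3$. If $V/G$ is $\Z/p$-acyclic, then $K_0(V)^G$ has no $p$-torsion.
\end{thmintro}

The closest earlier results point in the opposite direction. Hoyois, Krishna and {\O}stv{\ae}r proved that Koras--Russell threefolds of the first and second kinds are stably $\A^1$-contractible \cite{HKO}, and Dubouloz, Pauli and {\O}stv{\ae}r treated certain fourfolds \cite{DPO}. Syed proved vanishing theorems for Chow groups of cyclic coverings after inverting the degree \cite{Syed}. Liu and Roy answered the generalized Serre question affirmatively for rationally connected threefolds \cite{LiuRoy}. Theorem \ref{intro:five} shows that, already in dimension $5$, acyclicity at all odd primes does not force the odd torsion in Chow groups to vanish.

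\begin{remintro}
These results fall short of the generalized Serre question in its integral form. The fivefold $X$ is not contractible, because it has $2$-torsion in homology (Remark \ref{rem:two}), and the fourfold $Y$ is singular. We do not know whether a \emph{smooth} $\Z/p$-acyclic affine fourfold can have $p$-torsion in $K_0$.
\end{remintro}

The left-hand side of \eqref{eqn:Z} is an anisotropic norm form over $\C(T)$. It follows that the curve $y=0$ is non-trivial in $CH^3(Z)/5$. This way of detecting cycles is familiar from Mohan Kumar's stably free modules \cite{MK}; see also \cite{Wendt,FFR}. The new point is to make it compatible with acyclicity. The monodromy of the pencil $Z\to\gm$ fixes a line in the mod $5$ cohomology of the fiber, but $\sigma$ acts on that line by $-1$ while preserving the cycle. An Euler characteristic computation then disposes of the top degree.

Section \ref{section:fibers} describes the fibers of the pencil, and Section \ref{section:acyclicity} establishes the acyclicity statements. In Section \ref{section:bundles} we pass from cycles to vector bundles by a patching construction of Boraty\'nski \cite{Boratynski}. Section \ref{section:threefolds} treats threefolds.

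Varieties are defined over $\C$, cohomology is singular cohomology, and $\chi$ is the topological Euler characteristic. The letter $k$ denotes a field of coefficients of characteristic different from $2$. For a unit $f$, we write $(f)\in H^1$ for the pullback of the standard generator of $H^1(\gm)$.

\section{A pencil of quintic threefolds}\label{section:fibers}
In this section we compute the topology of the fibers of \eqref{eqn:Z} by comparing them with complements of plane arrangements.

\subsubsection*{The norm form}
For $T\in\C^\times$, let $R_T$ be the set of fifth roots of $T$. For $t\in R_T$, set
\[
x_t=y_{-2}t^{-2}+y_{-1}t^{-1}+y_1t+y_2t^2,\qquad p_t=t+t^{-1}.
\]
The forms $x_t$ identify $\A^4$ with the hyperplane $\sum x_t=0$ in $\C^{R_T}$. Put
\[
N=\prod_{t\in R_T}x_t\in\C[y,T^{\pm1}],\qquad g=y_{-1}+y_1=\frac15\sum_{t\in R_T}p_tx_t .
\]
Thus $Z=\{N=g\}$. The involution $\sigma$ exchanges $x_t$ and $x_{1/t}$, so it preserves $N$ and $g$. Write $\pi:Z\to\gm$ for the projection and $F_T$ for its fiber over $T$.

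\begin{lem}\label{lem:position}
Any four of the forms $x_t$ are linearly independent, and so are $g$ and any two of them. If $T\neq\pm1$, then $g$ and any three of them are independent. If $T=\pm1$, this last statement fails for exactly two triples.
\end{lem}

\begin{proof}
Up to scalars, the only relation among the $x_t$ is $\sum x_t=0$. Hence $g$ lies in the span of $\{x_t\}_{t\in I}$ if and only if $p_t$ is constant on $R_T\setminus I$. For distinct $t,t'\in R_T$, we have $p_t=p_{t'}$ if and only if $tt'=1$. Such a pair exists only when $T=\pm1$, and then there are exactly two, which are disjoint.
\end{proof}

Let $C_T=\{N=g=0\}\subset F_T$. It is the union of the five planes $\{x_t=g=0\}$. Set
\[
F_T^\circ=F_T\setminus C_T,\qquad M_T=\{g=1,\ N\neq0\}\subset\A^4 .
\]
The map $y\mapsto y/g(y)$ makes $F_T^\circ$ a $\mu_4$-torsor over $M_T$, where $\mu_4$ acts by scalars. Indeed, the fiber over $m$ consists of the points $\rho m$ with $\rho^4N(m)=1$.

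We will use Hattori's theorem \cite{Hattori}. It says that the equations of $n>d\geq2$ affine hyperplanes in general position in $\C^d$ identify their complement, up to homotopy, with the $d$-skeleton of the torus $(S^1)^n\simeq(\C^\times)^n$.

\begin{prop}\label{prop:fibers}
The morphism $\pi$ is smooth, and every $F_T$ is connected and simply connected. Moreover, $\chi(F_T)=-15$ if $T\neq\pm1$, and $\chi(F_{\pm1})=-7$.
\end{prop}

\begin{proof}
At a singular point of $F_T$, Euler's identity gives $5N=g$. Since also $N=g$, some $x_t$ vanishes there. Then $dN$ is a multiple of $dx_t$, which by Lemma \ref{lem:position} cannot equal $dg$. So $\pi$ is smooth.

By Lemma \ref{lem:position}, a general plane section of $M_T$ is the complement of five lines in general position. The Zariski--Lefschetz theorem and Hattori's theorem show that the functions $x_t$ induce an isomorphism $\pi_1(M_T)\cong\Z^{R_T}$. It follows that $F_T^\circ$ is connected and that $\pi_1(F_T^\circ)$ has index $4$ in $\Z^{R_T}$.

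On $F_T$, both $x_t$ and $g$ vanish to order one along the plane $\{x_t=g=0\}$. A meridian around this plane therefore has coordinate $0$ at $t$ and $-1$ at the other four roots. These five vectors have determinant $-4$, so they generate $\pi_1(F_T^\circ)$. Thus $F_T$ is simply connected.

Finally, $M_T$ is the complement of five planes in $\A^3$. These meet in $10$ lines and $\tau$ triple points, where $\tau=10$ for $T\neq\pm1$ and $\tau=8$ otherwise. No four of them meet. Hence $\chi(M_T)=1-5+10-\tau$. Since $C_T$ is a cone, $\chi(F_T)=1+4\chi(M_T)$.
\end{proof}

\subsubsection*{Cohomology of the general fiber}
Identify $H^1(M_T,k)$ with $k^{R_T}$ by means of the basis $\omega_t=(x_t/g)$. Let $P_T\subset k^{R_T}$ be the subspace of vectors whose coordinates sum to zero.

\begin{prop}\label{prop:cohomology}
Suppose $T\neq\pm1$. Then $H^1(F_T,k)=H^2(F_T,k)=0$, and the restriction $H^3(F_T,k)\to H^3(F_T^\circ,k)$ is injective. It identifies $H^3(F_T,k)^{\mu_4}$ with the subspace $\Lambda^3P_T$ of $H^3(M_T,k)=\Lambda^3k^{R_T}$.
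\end{prop}

\begin{proof}
We suppress $T$ and $k$. By Hattori's theorem, $H^j(M)=\Lambda^jk^R$ for $j\leq3$. The same theorem shows that $F^\circ$ is homotopy equivalent to the $3$-skeleton of a covering torus, on which $\mu_4$ acts by translations. So $\mu_4$ acts trivially on $H^j(F^\circ)$ for $j\leq2$. Since $4$ is invertible in $k$, we have $H^*(F^\circ)^{\mu_4}=H^*(M)$. In particular, $H^j(F^\circ)=H^j(M)$ for $j\leq2$.

The tangent space to $F$ at the origin is $H=\{g=0\}$. A linear projection $\A^4\to H$ restricts to a $\mu_4$-equivariant map $F\to H$. This map is a local isomorphism at the origin and is the identity on $C$. Let $B\subset F$ be a $\mu_4$-stable neighborhood of the origin that maps isomorphically onto a small ball, and set $B^\circ=B\setminus C$. Then $B^\circ\simeq H\setminus C$.

By duality, the restriction $H^j(F,F^\circ)\to H^j(B,B^\circ)$ is the restriction map $H^{BM}_{6-j}(C)\to H^{BM}_{6-j}(C\cap B)$ in Borel--Moore homology. It is an isomorphism because $C$ is a cone. As $B$ is contractible, we obtain a $\mu_4$-equivariant exact sequence
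\begin{equation}\label{eqn:les}
\cdots\longrightarrow\widetilde H^j(F)\longrightarrow H^j(F^\circ)\longrightarrow H^j(B^\circ)\longrightarrow\widetilde H^{j+1}(F)\longrightarrow\cdots.
\end{equation}

The space $H\setminus C$ is the complement of five planes through the origin of $\C^3$, any three of which are independent. Let $e_t\in H^1(B^\circ)$ be the basis dual to the meridians. By the Orlik--Solomon presentation \cite{OS}, $H^*(B^\circ)$ agrees with the exterior algebra $\Lambda^*$ on the $e_t$ in degrees $\leq2$. In degree $3$ it equals $\Lambda^3/\partial\Lambda^4$, where $\partial$ is the derivation with $\partial e_t=1$. By exactness of the Koszul complex, $\partial\Lambda^4$ is the third exterior power of the span of the differences $e_t-e_{t'}$.

The orders of vanishing found in the proof of Proposition \ref{prop:fibers} show that $\omega_t$ restricts to $e_t-\sum_{t'}e_{t'}$. This linear map has determinant $-4$, and it sends $\omega_t-\omega_{t'}$ to $e_t-e_{t'}$. Hence $H^j(M)\to H^j(B^\circ)$ is bijective for $j\leq2$ and has kernel $\Lambda^3P$ for $j=3$. The proposition now follows from \eqref{eqn:les}.
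\end{proof}

\section{Acyclicity}\label{section:acyclicity}
In this section we prove the topological assertions of Theorems \ref{intro:four} and \ref{intro:five}. Monodromy controls the cohomology of $Y$ in degrees $\leq3$, and the Euler characteristic controls degree $4$.

\subsubsection*{Monodromy}
Let $U=\gm\setminus\{\pm1\}$ and $Z_U=\pi^{-1}(U)$. Over $U$, the six planes $x_t=0$ and $g=0$ form a relative normal crossing divisor in $\PP^3$. Thus the families $M_T$, $F_T^\circ$ and $C_T$ are topological fiber bundles over $U$. It follows that the sheaves $R^j\pi_!k$ are locally constant on $U$. Since $\pi$ is smooth, Poincar\'e duality shows that $R^j\pi_*k$ is locally constant on $U$, with stalks $H^j(F_T,k)$.

\begin{lem}\label{lem:monodromy}
The involution $\sigma$ acts by $-1$ on $H^0(U,R^3\pi_*k)$.
\end{lem}

\begin{proof}
We first show that every section is $\mu_4$-invariant. Fix a primitive fifth root of unity $\zeta$. For small $w\neq0$, put $T=w^{-20}$ and $x'_j=w\,x_{\zeta^jw^{-4}}$, for $j\in\Z/5$. In these coordinates, $F_T$ is given by
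\[
\sum_jx_j'=0,\qquad\prod_jx'_j=\frac15\sum_j(\zeta^j+\zeta^{-j}w^8)x_j'.
\]
These equations depend only on $w^8$. The five coefficients on the right remain distinct at $w=0$, so the six planes remain in general position. In the coordinates $x'$, the family $F^\circ_T$ is therefore pulled back from a fiber bundle over a full disc in the $w^8$-plane.

Let $w$ move through a quarter turn. Then $T$ describes a loop, each root $\zeta^jw^{-4}$ returns to itself, and the monodromy in the coordinates $x'$ is trivial. Since $x=x'/w$, the monodromy of $F_T^\circ$ along this loop is homotopic to a generator of $\mu_4$. The injectivity in Proposition \ref{prop:cohomology} gives the claim.

It remains to consider sections of the local system
\[
\Lambda^3P_T\cong P_T^\vee\otimes\det P_T\cong(k^{R_T}/k)\otimes\det k^{R_T}.
\]
The last factor is trivialized by $\omega_t\wedge\omega_{\zeta t}\wedge\dots\wedge\omega_{\zeta^4t}$. This element is independent of $t$ and invariant under $\sigma$, because the rotations and reflections of a pentagon are even permutations.

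A section of $k^{R_T}/k$ is represented at each $T$ by a function $f$ on $R_T$, defined up to a constant. Invariance under the monodromy $t\mapsto\zeta t$ says that $c=f(\zeta t)-f(t)$ does not depend on $t$. The element $c\in k$ is locally constant in $T$, hence constant, and it determines the section. The involution $\sigma$ replaces $f(t)$ by $f(1/t)$, and so it replaces $c$ by $-c$.
\end{proof}

\begin{rem}
In this proof $5c=0$, so non-zero sections exist only when $k$ has characteristic $5$.
\end{rem}

\subsubsection*{The fourfold}
\begin{thm}\label{thm:fourfold}
The affine fourfold $Y=Z/\sigma$ is simply connected and $\Z[1/2]$-acyclic. Its singularities are locally of the form $\C\times\C^3/\{\pm1\}$.
\end{thm}

\begin{proof}
The space $U$ has the homotopy type of a graph. By the Leray spectral sequence and Proposition \ref{prop:cohomology},
\[
H^1(Z_U,k)=H^1(U,k),\qquad H^2(Z_U,k)=0,\qquad H^3(Z_U,k)=H^0(U,R^3\pi_*k).
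\]
Now use the Gysin sequence for the smooth divisor $F_1\sqcup F_{-1}$, whose two components are simply connected. The residue map $H^1(Z_U,k)\to k^2$ is onto, and its kernel is spanned by $(T)$. Hence $H^1(Z,k)=k\cdot(T)$ and $H^2(Z,k)=0$, while $H^3(Z,k)$ injects into $H^3(Z_U,k)$. By Lemma \ref{lem:monodromy}, $\sigma$ acts by $-1$ on $H^j(Z,k)$ for $j=1,2,3$.

Since $H^*(Y,k)=H^*(Z,k)^\sigma$ and $Z$ is affine of dimension $4$, the reduced cohomology of $Y$ is concentrated in degree $4$. To show that it vanishes, it suffices to check that $\chi(Y)=1$. As $\chi(U)=-2$, Proposition \ref{prop:fibers} gives
\[
\chi(Z)=(-2)(-15)+2(-7)=16 .
\]

The fixed locus $Z^\sigma$ lies over $T=\epsilon=\pm1$. In each of these two fibers it is the curve $N=g$ in the plane defined by $x_t=x_{1/t}$ for all $t$. On this plane, the three forms $x=x_\epsilon$, $x'=x_{\epsilon\zeta}$ and $x''=x_{\epsilon\zeta^2}$ satisfy the single relation $x+2x'+2x''=0$, and
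\[
N=x\,(x'x'')^2,\qquad 5g=p_\epsilon x+2p_{\epsilon\zeta}x'+2p_{\epsilon\zeta^2}x''.
\]
The numbers $p_\epsilon$, $p_{\epsilon\zeta}$ and $p_{\epsilon\zeta^2}$ are distinct, so no two of $x,x',x'',g$ are proportional. The curve is therefore the disjoint union of the origin and a $\mu_4$-torsor over $\PP^1$ minus four points. Its Euler characteristic is $1+4(-2)=-7$. Consequently
\[
\chi(Y)=\tfrac12\bigl(\chi(Z)+\chi(Z^\sigma)\bigr)=\tfrac12(16-14)=1 .
\]
Thus $Y$ is $k$-acyclic for every field $k$ of characteristic different from $2$. Its homology is finitely generated, so it is $\Z[1/2]$-acyclic. Since $Z$ is smooth and $Z^\sigma$ has pure dimension one, the singularities are as stated.

Finally, $\pi$ is a topological fiber bundle over a Zariski open subset of $\gm$, and all of its fibers are smooth, connected and simply connected. Hence $\pi_1(Z)\cong\pi_1(\gm)$. The section $y=0$ is $\sigma$-equivariant. So the group formed by the lifts of $1$ and $\sigma$ to the universal cover of $Z$ is the infinite dihedral group, acting in the usual way on the universal cover of this section. This group is generated by elements that have fixed points. By Armstrong's theorem \cite{Armstrong}, its orbit space $Y$ is simply connected.
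\end{proof}

\subsubsection*{The fivefold}
Let $\sigma$ act on a second copy of $\gm$ by $\lambda\mapsto-\lambda$. The diagonal action on $Z\times\gm$ is free. We obtain $X$ by adding a copy of $\A^4$ to the quotient, in the spirit of affine modifications \cite{KZ}.

Consider the smooth affine surface
\[
S=\{b^2=c(2+sc)\}\subset\A^3,
\]
and put $a=1+sc$, so that $a^2-sb^2=1$. The divisor $s=0$ on $S$ is a reduced affine line. Its complement is the surface $\{a^2-sb^2=1,\ s\neq0\}$. Adjoin a square root $\lambda$ of $s$ to $\O(S)$, and substitute
\begin{equation}\label{eqn:substitution}
T^{\pm1}=a\pm\lambda b,\qquad y_{\pm1}=\alpha\pm\lambda\beta,\qquad y_{\pm2}=\gamma\pm\lambda\delta .
\end{equation}
Changing the sign of $\lambda$ has the effect of $\sigma$. Hence $N$ becomes a quintic form $N_0\in\O(S)[\alpha,\beta,\gamma,\delta]$. Define
\[
X=\{s^4N_0=2\alpha\}\subset S\times\A^4,\qquad X^\circ=X\setminus\{s=0\}.
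\]

\begin{thm}\label{thm:fivefold}
The variety $X$ is a smooth $\Z[1/2]$-acyclic affine fivefold, and $X^\circ\cong(Z\times\gm)/\sigma$.
\end{thm}

\begin{proof}
By \eqref{eqn:substitution}, adjoining $\lambda$ to $X^\circ$ gives the \'etale double cover $\{\lambda^8N=g\}\subset\A^4\times\gm^2$. The change of variables $y\mapsto\lambda^2y$ identifies this cover $\sigma$-equivariantly with $Z\times\gm$. In particular, $X^\circ$ is smooth.

Along $s=0$, the derivative of $s^4N_0-2\alpha$ with respect to $\alpha$ is $-2$. So $X$ is smooth there too, and the divisor $s=0$ is a reduced copy of $\A^4$.

The involution $\lambda\mapsto-\lambda$ acts trivially on $H^*(\gm,k)$. Theorem \ref{thm:fourfold} therefore gives
\[
H^*(X^\circ,k)=H^*(Y,k)\otimes H^*(\gm,k)=k\oplus k\cdot(s).
\]
The class $(s)$ has residue $1$ along $s=0$, so the Gysin sequence shows that $X$ is $k$-acyclic. As before, $X$ is then $\Z[1/2]$-acyclic.
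\end{proof}

\begin{rem}\label{rem:two}
The zero section makes $S$ a retract of $X$. The function $c$ is not a square in $\C(S)=\C(b,c)$, but its divisor on $S$ is a double line. Hence $H^1(S,\Z/2)\neq0$, and $X$ is not contractible.
\end{rem}

\section{Cycles and vector bundles}\label{section:bundles}
In this section we show that the zero sections
\[
\Sigma_Z=\{y=0\}\subset Z,\qquad\Sigma_X=\{\alpha=\beta=\gamma=\delta=0\}\subset X
\]
define non-trivial $5$-torsion classes, and we realize multiples of these classes by vector bundles. Both subvarieties are smooth of codimension $3$.

\subsubsection*{A cycle of order five}
\begin{prop}\label{prop:cycle}
Let $V$ be $Z$ or $X$. The class $[\Sigma_V]\in CH^3(V)$ has order $5$, and $5[\O_{\Sigma_V}]=0$ in $K_0(V)$.
\end{prop}

\begin{proof}
Let $K$ be $\C(T)$ or $\C(T,\lambda)$, and let $F_K=\{N=g\}\subset\A^4_K$. The boundary of its projective closure $\{N=h^4g\}$ is the surface $\{N=0\}\subset\PP^3_K$.

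Suppose $L/K$ is finite of degree prime to $5$. Then $t^5-T$ is irreducible over $L$. For $y\in L^4$, the value $N(y)$ is the norm of $x_t$ from the field $L(t)$, and $t^{-2},t^{-1},t,t^2$ are linearly independent over $L$. So $N(y)=0$ forces $y=0$. Every closed point of the boundary thus has degree divisible by $5$, and the degree induces a homomorphism
\[
CH_0(F_K)\longrightarrow\Z/5 .
\]
The origin has degree $1$. It is the flat pullback of $[\Sigma_Z]$ when $K=\C(T)$. By Theorem \ref{thm:fivefold}, it is the flat pullback of $[\Sigma_X]$ when $K=\C(T,\lambda)$. Both classes are therefore non-zero.

For the torsion statements, we use the identity
\[
\prod_{t\in R_T}(q-p_t)=q^5-5q^3+5q-(T+T^{-1}).
\]
Let $\Sigma'\to\Sigma_V$ be the finite free cover of degree $5$ obtained by adjoining a root $q$ of this polynomial. For $V=X$, we read $T+T^{-1}$ as $2a$. Define a finite morphism $\iota:\Sigma'\times\A^1\to V$ over $\Sigma_V$, where $d$ is the coordinate on $\A^1$, by
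\[
(y_{-2},y_{-1},y_1,y_2)=(-d,qd,-qd,d),\quad\text{respectively}\quad(\alpha,\beta,\gamma,\delta)=(0,-qd,0,d).
\]
In the first case $g=0$ and $x_t=d(t-t^{-1})(p_t-q)$, so $N=0$ as well. In the second case the same computation applies, with $\lambda d$ in place of $d$. So $\iota$ does map into $V$.

The principal divisor $d=0$ pushes forward to $5[\Sigma_V]$, which is therefore zero. Similarly, the exact sequence
\[
0\longrightarrow\iota_*\O\stackrel{d}{\longrightarrow}\iota_*\O\longrightarrow\O_{\Sigma_V}^{\oplus5}\longrightarrow0
\]
shows that $5[\O_{\Sigma_V}]=0$.
\end{proof}

\subsubsection*{A bundle on the six-dimensional quadric}
Let $Q$ be the smooth affine quadric $u_1v_1+u_2v_2+u_3v_3=z(1-z)$. Its space of complex points is homotopy equivalent to $S^6$. Let $\Pi\cong\A^3$ be the subvariety $u=z=0$. On the open set $z\neq1$, its ideal is generated by $u_1,u_2,u_3$. The following lemma is the universal case of Boraty\'nski's construction.

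\begin{lem}\label{lem:quadric}
There is a rank $3$ vector bundle $\E_Q$ on $Q$ such that $c_3(\E_Q)=2[\Pi]$ and $[\E_Q]-3$ is an integer multiple of $[\O_\Pi]$.
\end{lem}

\begin{proof}
Where $z(1-z)\neq0$, the row $(u_1,u_2,u_3)$ is unimodular. By the theorem of Swan and Towber \cite{ST}, the row $(u_1^2,u_2,u_3)$ can then be completed to an invertible matrix. Use this matrix to glue the trivial bundles on $\{z\neq0\}$ and $\{z\neq1\}$, so that the section $(1,0,0)$ of the first matches the section $(u_1^2,u_2,u_3)$ of the second. The resulting bundle has a regular section with zero cycle $2[\Pi]$.

The morphism $u:Q\setminus\Pi\to\A^3$ is flat, and its fibers are affine spaces. Hence $K_0(Q\setminus\Pi)=\Z$ by \cite[\S7, Proposition 4.1]{Quillen}. Since $K_0(\Pi)=\Z$, the second assertion follows from the localization sequence.
\end{proof}

\begin{thm}\label{thm:bundles}
There are topologically trivial rank $3$ vector bundles $\E_X$ on $X$ and $\E_Y$ on $Y$ with the following properties, where $\E_Z$ denotes the pullback of $\E_Y$ to $Z$:
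\[
c_3(\E_X)=2[\Sigma_X],\qquad c_3(\E_Z)=8[\Sigma_Z],
\]
and the classes $[\E_X]-3\in K_0(X)$ and $[\E_Z]-3\in K_0(Z)^\sigma$ have order $5$.
\end{thm}

\begin{proof}
When $\beta=\gamma=\delta=0$, we have $N_0=\alpha^5\prod p_t=2a\alpha^5$. Put $e=as^4\alpha^4$. The equation of $X$ then shows that $\alpha(1-e)$, and hence $e(1-e)$, lies in the ideal $(\beta,\gamma,\delta)$ of $\O(X)$. So there is a morphism $\varphi_X:X\to Q$ with $u=(\beta,\gamma,\delta)$ and $z=e$. It satisfies $\varphi_X^{-1}(\Pi)=\Sigma_X$ as schemes.

The same computation on $Z$ shows that $\Sigma_Z$ is a connected component of the zero scheme of the three functions $y_1-y_{-1}$, $y_2+y_{-2}$ and $y_2-y_{-2}$. Consider the $\sigma$-invariant functions
\[
f_1=(y_1-y_{-1})^2,\qquad f_2=y_2+y_{-2},\qquad f_3=(y_2-y_{-2})^2 .
\]
Their zero scheme has a $\sigma$-stable connected component $\Sigma''$ supported on $\Sigma_Z$. The structure sheaf of $\Sigma''$ has a filtration with four quotients, each isomorphic to $\O_{\Sigma_Z}$.

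Choose $e'\in\O(Z)$ restricting to $0$ on $\Sigma''$ and to $1$ on the rest of this zero scheme. By averaging, we may take $e'$ to be $\sigma$-invariant. Write $e'(1-e')=\sum f_ih_i$, and average the $h_i$ as well. Then $(f,h,e')$ defines a morphism $\varphi_Y:Y\to Q$, and the inverse image of $\Pi$ in $Z$ is $\Sigma''$.

Set $\E_X=\varphi_X^*\E_Q$ and $\E_Y=\varphi_Y^*\E_Q$. A complex affine variety of dimension $n$, possibly singular, has the homotopy type of a CW complex of dimension $\leq n$ \cite{Hamm}. As $Q(\C)\simeq S^6$, both morphisms are null-homotopic, so both bundles are topologically trivial.

On $X$ and on $Z$, the local equations of $\Pi$ pull back to a regular sequence. Hence $[\Pi]$ pulls back to $[\Sigma_X]$ and to $4[\Sigma_Z]$, and $[\O_\Pi]$ pulls back to $[\O_{\Sigma_X}]$ and to $4[\O_{\Sigma_Z}]$. Lemma \ref{lem:quadric} gives the stated Chern classes. By Proposition \ref{prop:cycle}, these Chern classes have order $5$, so the two reduced classes in $K_0$ are non-zero. The same two results show that these reduced classes are killed by $5$.
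\end{proof}

\section{Optimality of the dimension}\label{section:threefolds}
In this final section we show that the phenomenon of Theorem \ref{intro:four} does not occur below dimension $4$.

\begin{thm}\label{thm:threefold}
Let $p$ be a prime, and let $G$ be a finite group of order prime to $p$ acting on a smooth complex affine variety $V$ of dimension $\leq3$. If $V/G$ is $\Z/p$-acyclic, then $K_0(V)^G$ has no $p$-torsion. If moreover $G$ is trivial, then a vector bundle on $V$ whose reduced class is killed by a power of $p$ is trivial.
\end{thm}

\begin{proof}
Taking $G$-invariants is exact on $\Z_{(p)}$-modules. For $j>0$ and $n\geq1$, we have
\[
H^j(V,\Z/p^n)^G=H^j(V/G,\Z/p^n)=0 .
\]
By the Kummer sequence, the $p$-torsion of $CH^1(V)$ is a quotient of $H^1(V,\mu_p)$. By the Merkurjev--Suslin theorem, the $p$-primary torsion of $CH^2(V)$ is functorially a subquotient of $H^3(V,\mathbb Q_p/\Z_p(2))$; see \cite{CTSS}. Finally, $CH^3(V)$ is torsion free by the affine form of Roitman's theorem \cite{BMS,Srinivas}. Hence no $CH^i(V)^G$ has $p$-torsion.

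The natural surjection from $CH^i(V)$ onto the $i$-th graded piece of the coniveau filtration of $K_0(V)$ has kernel killed by $(i-1)!$ for $i\geq1$ \cite[Example 15.3.6]{Fulton}. It is therefore an isomorphism for $i\leq2$. It is also an isomorphism for $i=3$, since $CH^3(V)$ is torsion free. This proves the first assertion.

For the second, the bundle is stably trivial by the first assertion, so its Chern classes vanish. After taking a product with an affine space, we may assume that $\dim V=3$. The bundle is then trivial by Serre's splitting theorem and the classification results of \cite{KM} and \cite{AF}.
\end{proof}

\end{document}
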